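\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}{Question}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\Heff}{\mathcal{H}^{\mathsf{eff}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\card}[1]{\left| #1 \right|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the 0--1 law for randomness in repeated games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arthaud (2023) characterized the finite games whose $n$-fold repetitions have
Nash equilibria of entropy $O(1)$, and showed that in every other game all
equilibria have entropy $\Omega(n)$.
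We give a short, self-contained proof of this theorem for any number of players.
The lower bound comes from one inequality: seeing the opponents' actions in
advance is worth at most their entropy.
The argument treats one equilibrium at a time, with no limits or subsequences,
and gives a bound $cn$ for every $n$, where $c$ is the value of a linear program.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the randomness that players must spend to be in equilibrium
when a finite game is played $n$ times.
Playing an equilibrium of the one-shot game in every round is always possible,
but its cost in entropy is linear in $n$ unless that equilibrium is pure.
Threats of punishment can sometimes keep the players on a deterministic course
instead.
This raises two questions.
\begin{que}\label{que:constant}
For which games does a bounded amount of entropy suffice, however large $n$ is?
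\end{que}
\begin{que}\label{que:gap}
Can the entropy required be unbounded and yet sublinear?
\end{que}

Budinich and Fortnow~\cite{BF11} showed that repeated matching pennies takes $n$
random bits per player.
Hub\'a\v{c}ek, Naor and Ullman~\cite{HNU16} found a class of games that need
linear entropy and another in which constant entropy suffices on the equilibrium
path, and they asked for a characterization.

Arthaud~\cite[Theorem~5.1]{Art23} gave a characterization answering
Question~\ref{que:constant}, and showed that the answer to Question~\ref{que:gap}
is no.
That proof, the only one we know of, draws on ten auxiliary statements
(A.1--A.3, C.1--C.5, C.7 and C.8 in~\cite{Art23}) and on part of the proof of a
separate theorem about observable distributions (E.1).

\subsection{Our results}
We reprove Arthaud's theorem in full from three lemmas of a few lines each.
The only outside result needed is Nash's theorem that every finite game has an
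equilibrium in mixed strategies~\cite{Nas51}.
\begin{thm}[Informal version of Theorem~\ref{thm:main}]
Constant entropy suffices exactly when some distribution over pure profiles pays
everyone at least their pure minmax, and anyone who could gain by deviating from
a profile in its support can be paid more than their minmax in an equilibrium of
some finite repetition.
In all other games, every equilibrium of the $n$-round game has entropy at least
$cn$, where $c>0$ depends only on the stage game.
\end{thm}
The proof also recovers the set of limit payoffs of low-entropy equilibria
(Corollary~\ref{cor:payoffs}) and the variant for effective entropy.
We do not revisit the separate results of~\cite{Art23} on two players, observable
distributions, or subsets of the players.

\paragraph{Roadmap}
After the overview and related work below, Section~\ref{sec:prelim} fixes
notation and Section~\ref{sec:general} states the theorem and its two halves.
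Appendix~\ref{app:lemmas} proves the three lemmas, and
Appendix~\ref{app:general} proves the theorem.

\subsection{Our techniques: the value of seeing one round ahead}
For the sufficient condition we keep the equilibrium of~\cite{Art23}: a pure
schedule enforced by punishments, followed by a reward phase of constant length.
The schedule must track a distribution $\gamma$ whose weights may be irrational.
We place each profile $s$ at the multiples of $1/\gamma(s)$ on the real line and
read from left to right.
The analysis is then a count of the integers in an interval.

The main simplification is in the necessary condition.
The proof in~\cite{Art23} puts worst punishments in a normal form by induction,
sorts rounds by an entropy threshold $\varepsilon$, and extracts subsequences of
equilibria along which the distribution of play converges and the partition of
the players is constant.
It then uses a second threshold argument to carry best responses to the limit.
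Two observations replace these steps.
\begin{lmm}[Informal version of Lemma~\ref{lmm:foresight}]
A player who could see the others' actions before moving would earn at most the
entropy of the round more than a player who best responds to their mixed
strategies.
\end{lmm}
Such a clairvoyant player always earns at least the pure minmax.
Since the error term is linear in the entropy, it can simply be summed over the
rounds.

The second observation is that the partition can be read off the game in advance.
Call a player \emph{rewardable} if some equilibrium of some repetition pays them
more than their minmax.
For any other player, best responding in a round on the path of an equilibrium
yields only the minmax, since otherwise the rest of that equilibrium would reward
them.
The same lemma then shows that even clairvoyance would give them little more, so
they are close to best responding to the pure profiles actually played.

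\subsection{Further related work}
\paragraph{Finite-horizon folk theorems}
Enforcing a pure path by a final reward phase goes back to Beno\^{\i}t and
Krishna~\cite{BK87}; see Gonz\'alez-D\'{\i}az~\cite{Gon06} for a more general
folk theorem.
It was first used to save entropy in~\cite{HNU16}.
The use of pure punishments before the final phase, and of continuations and
concatenations of equilibria to build that phase, is taken from~\cite{Art23}.
Our treatment of players who are not rewardable is a player-by-player analogue
of~\cite[Proposition~1]{HNU16} and~\cite[Proposition~155.1]{OR94}.

\paragraph{Entropy and prediction}
Neyman and Okada~\cite{NO99,NO00} showed that in a zero-sum game, sublinear
entropy asymptotically secures no more than pure strategies do.
Our first observation is an elementary form of this principle.
It rests on the classical fact that entropy bounds the error probability of the
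best guess~\cite{HR70,FM94}.

\paragraph{Balanced schedules}
Our schedule is the order in which Jefferson's apportionment method assigns
seats~\cite{BY82}, and~\cite[Lemma~A.3]{Art23} uses a close variant with a longer
analysis.
Sharper discrepancy bounds are known~\cite{Tij80}, but are not needed here.

\section{Preliminaries}\label{sec:prelim}
The model is that of~\cite{Art23}.
The stage game $G$ has a finite set $A$ of players, finite action sets $S_i$, and
payoffs $u_i : S \to [0,1]$, where $S = \prod_{i \in A} S_i$.
We write $s$ for a pure profile and $x$ for a mixed profile, which we identify
with the product distribution it induces on $S$.
For any distribution $\gamma$ on $S$, product or not, let
$\E_\gamma[f] = \sum_s \gamma(s) f(s)$.

\begin{defi}
The \textbf{best-response payoff} of player $i$ at $x$ is
$b_i(x) = \max_{a \in S_i} u_i(a, x_{-i})$.
Player $i$ \textbf{best responds} in $s$ if $u_i(s) = b_i(s)$.
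The \textbf{minmax} and the \textbf{pure minmax} of $i$ are respectively
\[
	\tilde v_i = \min_x b_i(x)
	\qquad\text{and}\qquad
	v_i = \min_{s \in S} b_i(s) \geq \tilde v_i .
\]
A payoff profile $p$ is \textbf{feasible} and \textbf{supportable by} $S'$ if
$p = \E_\gamma[u]$ for a distribution $\gamma$ with support $S'$.
It is \textbf{purely individually rational} if $p_i \geq v_i$ for all $i$.
\end{defi}
Note the difference between $b_i(x)$ and $\E_x[b_i] = \sum_s x(s) b_i(s)$.
The latter is the payoff of a player who sees the others' actions before
responding.

In the \textbf{repeated game} $G^n$, $n \geq 1$, a strategy profile $\sigma$
assigns a mixed profile $\sigma(h)$ to each history $h \in S^t$, $0 \leq t < n$.
We write $h_t$ for the first $t$ rounds of $h$, so that $h_0 = \emptyset$.
The expected total payoff of player $i$ is $U_i(\sigma)$, and
\emph{equilibrium} always means Nash equilibrium.

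\begin{defi}
The \textbf{surplus} of player $i$ in a profile $\sigma$ of $G^n$ is
$e_i(\sigma) = U_i(\sigma) - n \tilde v_i$.
A history $h \in S^t$ is \textbf{on-path} if it has positive probability under
$\sigma$.
The \textbf{continuation} of $\sigma$ at $h$ is the profile
$h' \mapsto \sigma(h \cdot h')$ of $G^{n-t}$.
The \textbf{concatenation} of several profiles plays them in consecutive blocks,
each using only the history of its own block.
\end{defi}

\begin{defi}[\cite{HNU16,Art23}]
Let $\H$ denote Shannon entropy in base $2$.
The \textbf{entropy} of a profile $\sigma$ of $G^n$ is
\[
	\H(\sigma) = \sum_{i \in A} \; \max_{h \in S^{n-1}} \;
	\sum_{t=0}^{n-1} \H(\sigma_i(h_t)).
\]
The \textbf{effective entropy} $\Heff(\sigma)$ is defined in the same way, with
the maxima restricted to on-path histories.
\end{defi}
Players randomize independently, so $\H(x) = \sum_i \H(x_i)$ for a mixed profile
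$x$.
Hence
\begin{equation}\label{eq:budget}
	\sum_{t=0}^{n-1} \H(\sigma(h_t)) \leq \H(\sigma)
	\qquad \text{for every } h \in S^{n-1}.
\end{equation}

\section{General case}\label{sec:general}
The theorem below and its supporting propositions are proved in
Appendix~\ref{app:general}.

\begin{thm}[{\cite[Theorem~5.1]{Art23}}]\label{thm:main}
The games $G^n$ have equilibria of entropy $O(1)$ if and only if there are a
feasible, purely individually rational payoff profile $p$ supportable by some
$S' \subseteq S$, an equilibrium $\tau$ of some $G^{n_0}$, and a partition
$A = A_0 \cup A_1$ (either part may be empty) such that
\begin{itemize}
	\item each $i \in A_0$ best responds in all profiles of $S'$;
	\item each $i \in A_1$ has average payoff above $\tilde v_i$ in $\tau$,
	that is, $e_i(\tau) > 0$.
\end{itemize}
When this condition fails, there is $c > 0$ such that $\H(\sigma) \geq cn$ for
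every $n$ and every equilibrium $\sigma$ of $G^n$.
\end{thm}

Call $p$ \textbf{admissible} if it meets the condition of the theorem for some
$S'$, $\tau$, $A_0$ and $A_1$.

\begin{prop}[Sufficient condition]\label{prop:suff}
If $p$ is admissible, there is a constant $L$ such that every $G^n$ has an
equilibrium $\sigma$ that is pure at all histories outside the last $L$ rounds.
It satisfies $\H(\sigma) \leq L \log_2 \card{S}$ and
$\card{U_i(\sigma) - n p_i} \leq \card{S} + L$ for all $i$.
\end{prop}

For the converse, let $R$ be the set of \textbf{rewardable} players: those with
positive surplus in at least one equilibrium of at least one repetition of $G$.
For a distribution $\gamma$ on $S$, define
\[
	\Phi(\gamma) = \max \Bigl(
	\bigl\{ v_i - \E_\gamma[u_i] : i \in A \bigr\} \cup
	\bigl\{ \E_\gamma[b_i] - \tilde v_i : i \notin R \bigr\} \Bigr).
\]

\begin{prop}[Necessary condition]\label{prop:nec}\leavevmode
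\begin{enumerate}
	\item If $\Phi(\gamma) \leq 0$, then $\E_\gamma[u]$ is admissible.
	\item For every equilibrium $\sigma$ of $G^n$, there is a distribution
	$\gamma$ with $\E_\gamma[u] = U(\sigma)/n$ and
	$\Phi(\gamma) \leq \H(\sigma)/n$.
\end{enumerate}
\end{prop}

\paragraph{The linear rate}
The constant in Theorem~\ref{thm:main} can be taken to be
$c = \min_\gamma \Phi(\gamma)$, which is the value of a linear program once $R$
is known.
As with $n_0$ in the theorem, we give no bound on the horizon needed to witness
membership in $R$.

\paragraph{Asymptotically achievable payoffs}
The two propositions keep track of payoffs, so they also give the following
result of~\cite{Art23}.
\begin{cor}\label{cor:payoffs}
The limits of average payoffs of equilibria with entropy $o(n)$, and those of
equilibria with entropy $O(1)$, are both exactly the admissible payoff profiles.
\end{cor}
\begin{proof}
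Proposition~\ref{prop:suff} attains each admissible profile with entropy $O(1)$.
Conversely, take equilibria with entropy $o(n)$ whose average payoffs tend to
$p$, and let $\gamma$ be a limit point of the distributions given by
Proposition~\ref{prop:nec}(ii).
Then $\E_\gamma[u] = p$ and $\Phi(\gamma) \leq 0$, so
Proposition~\ref{prop:nec}(i) applies.
\end{proof}

\appendix
\section{Technical lemmas}\label{app:lemmas}
The first lemma collects standard facts about repeated games.
\begin{lmm}\label{lmm:basic}
Let $\sigma$ be an equilibrium of $G^n$.
\begin{enumerate}
	\item For every player $i$,
	$U_i(\sigma) \geq \min_{h \in S^{n-1}} \sum_{t=0}^{n-1} b_i(\sigma(h_t))$.
	In particular,
	\[ e_i(\sigma) \geq b_i(\sigma(\emptyset)) - \tilde v_i \geq 0. \]
	\item The continuation of $\sigma$ at an on-path history is an
	equilibrium.
	\item A concatenation of equilibria is an equilibrium, and surpluses add.
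\end{enumerate}
\end{lmm}
\begin{proof}
(i) By best responding to $\sigma_{-i}(h)$ at every history $h$, player $i$ earns
an expectation of $\sum_t b_i(\sigma(h_t))$, hence at least its minimum.
Each term is at least $\tilde v_i$.

(ii) A profitable deviation in the continuation could be adopted upon reaching
the history, which happens with positive probability.

(iii) Whatever happened in earlier blocks, a deviator faces the opponents'
equilibrium strategies in the current block, and so expects at most the
equilibrium payoff from it.
\end{proof}

\begin{lmm}\label{lmm:schedule}
Let $\gamma$ be a distribution on $S$ and $p = \E_\gamma[u]$.
There is a sequence $s^1, s^2, \ldots$ in the support of $\gamma$ such that, for
every player $i$ and every finite interval $I$ of indices,
\[
	\Bigl| \sum_{t \in I} \bigl( u_i(s^t) - p_i \bigr) \Bigr| \leq \card{S}.
\]
\end{lmm}
\begin{proof}
For each $s$ in the support, put marks labeled $s$ at the points
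$1/\gamma(s), 2/\gamma(s), \ldots$ of the real line.
List the labels from left to right, breaking ties arbitrarily.
Let the first and last marks of a nonempty interval $I$ lie at $\alpha$ and
$\beta$.
Then $I$ contains every mark in $(\alpha, \beta)$ and none outside
$[\alpha, \beta]$, so the number $N_s$ of its marks labeled $s$ is within $1$ of
$(\beta - \alpha)\gamma(s)$.
Since $\sum_s \gamma(s)(u_i(s) - p_i) = 0$,
\[
	\sum_{t \in I} \bigl( u_i(s^t) - p_i \bigr)
	= \sum_{s} \bigl( N_s - (\beta - \alpha)\gamma(s) \bigr)
	\bigl( u_i(s) - p_i \bigr),
\]
and each term on the right has absolute value at most $1$.
\end{proof}

\begin{lmm}\label{lmm:foresight}
For every mixed profile $x$ and player $i$, we have
$\E_x[b_i] \leq b_i(x) + \H(x)$.
\end{lmm}
\begin{proof}
Let $s^*$ be a most likely profile under $x$, and let $a$ be a best response of
$i$ to $s^*_{-i}$.
The difference $b_i(s) - u_i(a, s_{-i})$ is $0$ at $s = s^*$ and at most $1$
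elsewhere.
Therefore
\[
	\E_x[b_i] - b_i(x) \leq \E_x[b_i] - u_i(a, x_{-i})
	\leq 1 - x(s^*) \leq \log_2 \frac{1}{x(s^*)} \leq \H(x),
\]
where the last step holds because $x(s) \leq x(s^*)$ for all $s$.
\end{proof}

\section{General case proofs}\label{app:general}
\subsection{The sufficient condition}
\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $S'$, $\tau$, $A_0$, $A_1$ witness that $p$ is admissible, and let
$s^1, s^2, \ldots \in S'$ be the sequence of Lemma~\ref{lmm:schedule}.
Concatenate enough copies of $\tau$ (at least one) to obtain an equilibrium
$\rho$ with $e_i(\rho) \geq \card{S} + 1$ for all $i \in A_1$.
Let $L$ be its length.
If $n \leq L$, repeating an equilibrium of $G$ meets all the requirements, so
assume that $N = n - L \geq 1$.

The profile $\sigma$ plays $s^1, \ldots, s^N$ and then $\rho$, unless someone
departs from the schedule in the first $N$ rounds.
In that case let $i$ be the first player to do so, with ties broken by a fixed
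order.
Whatever happens afterwards, $\sigma$ plays a pure profile minimizing $b_i$
through round $N$, and a mixed profile minimizing $b_i$ in the last $L$ rounds.
Only the last $L$ rounds are ever mixed, so $\H(\sigma) \leq L \log_2 \card{S}$.
The bound on $\card{U_i(\sigma) - np_i}$ follows from Lemma~\ref{lmm:schedule}.

It suffices to rule out pure deviations.
A player who follows the schedule through round $N$ gains nothing, since $\rho$
is an equilibrium.
Suppose that player $i$ first departs from it in round $t \leq N$.
From that round on, $i$ expects at most
$b_i(s^t) + (N-t) v_i + L \tilde v_i$, instead of
$\sum_{k=t}^N u_i(s^k) + L \tilde v_i + e_i(\rho)$.
The gain is thus at most
\[
	\bigl( b_i(s^t) - u_i(s^t) \bigr)
	+ \sum_{k=t+1}^{N} \bigl( v_i - u_i(s^k) \bigr) - e_i(\rho).
\]
If $i \in A_0$, then $u_i(s^k) = b_i(s^k) \geq v_i$ for all $k$, and
$e_i(\rho) \geq 0$ by Lemma~\ref{lmm:basic}(i), so no term is positive.
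If $i \in A_1$, then $v_i \leq p_i$ and Lemma~\ref{lmm:schedule} bound the gain by
$1 + \card{S} - e_i(\rho) \leq 0$.
\end{proof}

\subsection{The necessary condition}
\begin{proof}[Proof of Proposition~\ref{prop:nec}]
(i) Let $S'$ be the support of $\gamma$, and set $A_1 = R$ and
$A_0 = A \setminus R$.
Since $\Phi(\gamma) \leq 0$, the profile $\E_\gamma[u]$ is purely individually
rational.
For each $i \in R$ choose an equilibrium with positive surplus for $i$, and let
$\tau$ be their concatenation (or any equilibrium of $G$, if $R$ is empty).
Surpluses are nonnegative and add, so $e_i(\tau) > 0$ for all $i \in R$.
For $i \notin R$ we have
\[
	\E_\gamma[b_i] \leq \tilde v_i \leq v_i \leq \E_\gamma[u_i].
\]
As $u_i \leq b_i$ on all of $S$, this forces $u_i = b_i$ on $S'$.

\medskip
(ii) Let $\gamma$ be the law of the pure profile played in a uniformly random
round under $\sigma$, so that $\E_\gamma[u] = U(\sigma)/n$.
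Summing Lemma~\ref{lmm:foresight} along a history and using~\eqref{eq:budget}
gives, for every player $i$ and every $h \in S^{n-1}$,
\begin{equation}\label{eq:key}
	\sum_{t=0}^{n-1} \E_{\sigma(h_t)}[b_i]
	\leq \sum_{t=0}^{n-1} b_i(\sigma(h_t)) + \H(\sigma).
\end{equation}
The left side is at least $n v_i$ for every $h$, on-path or not.
Lemma~\ref{lmm:basic}(i) therefore gives $U_i(\sigma) \geq n v_i - \H(\sigma)$,
that is,
\[
	v_i - \E_\gamma[u_i] \leq \H(\sigma)/n .
\]
Now let $i \notin R$ and let $h$ be on-path.
The continuation at each $h_t$ is an equilibrium, so it gives $i$ no positive
surplus.
Applying Lemma~\ref{lmm:basic}(i) to it yields
$b_i(\sigma(h_t)) \leq \tilde v_i$.
The right side of~\eqref{eq:key} is then at most $n \tilde v_i + \H(\sigma)$.
When $h$ is drawn according to $\sigma$, the left side has expectation
$n \E_\gamma[b_i]$, so
\[
	\E_\gamma[b_i] - \tilde v_i \leq \H(\sigma)/n . \qedhere
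\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If an admissible profile exists, Proposition~\ref{prop:suff} provides equilibria
of entropy $O(1)$.
Suppose that none exists.
The continuous function $\Phi$ attains a minimum $c$ on the simplex of
distributions on $S$, and $c > 0$ by Proposition~\ref{prop:nec}(i).
By Proposition~\ref{prop:nec}(ii), every equilibrium of every $G^n$ has entropy
at least $cn$.
In particular, entropy $O(1)$ is impossible.
\end{proof}

\subsection{Extension to effective entropy}
Replace $\H(\sigma)$ by $\Heff(\sigma)$ and $v_i$ by $\tilde v_i$ in
Theorem~\ref{thm:main}, in the definition of $\Phi$, and in both propositions, so
that the requirement on $p$ becomes $p \geq \tilde v$.
The results remain true, with two changes.
In Proposition~\ref{prop:suff}, punish with a mixed minimizer of $b_i$ from the
deviation onward; play outside the last $L$ rounds is still pure at on-path
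histories, which are the only ones that now count.
In Proposition~\ref{prop:nec}(ii), the first bound follows directly from
$e_i(\sigma) \geq 0$, and the second uses~\eqref{eq:key} only for on-path
histories, where it holds with $\Heff(\sigma)$.
This recovers~\cite[Theorem~F.4]{Art23}, together with the corresponding linear
lower bound.

\end{document}
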